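\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fb}{\bar F}
\newcommand{\mass}[1]{\langle #1\rangle}

\title{Random Coefficients Demand with Aggregation:\\
Identification from $2r+1$ Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
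\maketitle

\begin{abstract}
We study demand when the outside option aggregates unobserved goods whose
availability depends on the menu. Such dependence is known to remove most
implications of random utility and to bias standard estimates. We show that the
random coefficients logit model is nevertheless identified, without instruments.
Let the composition of the outside option be an arbitrary function of the menu,
with values in an unknown family of dimension $r$. With at least $2r+1$ inside
goods, market shares on any open set of menus identify the nonparametric
distribution of tastes, and counterfactual demand in almost every market. With
$2r$ goods they need not. Three more goods suffice to allow for unknown market
sizes and exogenous unobserved qualities.
\end{abstract}

\section{Introduction}

Most empirical demand models contain an outside option, and that option is rarely
a single good. In a study of breakfast cereals such as \citet{nevo}, it stands for
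everything else that a household might eat in the morning. What is available
differs across markets, often for the same reasons that the cereals differ. A
neighborhood with expensive cereals is also likely to have a good bakery.

\citet{lss}, henceforth LSS, formalize this problem. They show that when the
composition of an aggregate depends on the menu, random utility over the
underlying goods places few restrictions on observed shares. In their simulations,
a model that treats the outside option as one good can reverse the ranking of two
inside goods. They also give two conditions under which such an \emph{aggregated
model} is valid: the composition does not depend on the menu, or no consumer ranks
an inside good between two hidden goods. Both are demanding for an outside option.
This leaves open what an analyst can learn when both fail.

The difficulty is that every observed characteristic is confounded. If a market
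with higher prices also has a different outside option, a comparison of markets
does not reveal the response to prices. The usual remedy is an excluded variable,
which moves the menu but not the composition. When composition may depend on the
whole menu, there is no such variable.

In this paper, we show that the number of goods can take the place of an exclusion
restriction. We work in the random coefficients logit model, with a nonparametric
distribution of tastes and nonparametric hidden goods. We find the exact number of
inside goods that guarantees point identification.

\subsection{Preview of theoretical results}

Consider markets with $J$ inside goods. The \emph{menu} $A$ lists their
characteristics. Consumers have random coefficients $\beta$, drawn from an unknown
distribution $F$ without atoms. The outside option is the best available hidden
good. The analyst does not know how many hidden goods there are, what they are
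worth, or how their utilities are correlated with $\beta$. In a market with menu
$A$, a consumer faces the set $S$ of hidden goods with probability $\lambda_A(S)$.

The map $A\mapsto\lambda_A$ need not be continuous or have any particular form. We
restrict only the dimension $r$ of a set that contains its values. Menu
independence has $r=0$. If markets are different mixtures of $K$ types of stores,
then $r=K-1$. If $n$ hidden goods are stocked independently, at rates that vary
with the menu, then $r=n$. The analyst knows $r$, but not the set.

First, Theorem~\ref{thm:main} shows that $J\ge 2r+1$ goods suffice. Shares on any
open set of menus identify $F$. In almost every market, they also identify the
joint distribution of tastes and outside utility, and hence elasticities, the
demand for new goods, and consumer surplus. With $25$ inside goods, the
composition may vary in $12$ unknown directions.

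Second, Theorem~\ref{thm:sharp} shows that the threshold is exact. If $J\le 2r$,
two different taste distributions can generate the same shares on an open set of
menus.

Third, Theorem~\ref{thm:ext} shows that $2r+4$ goods suffice when, in addition,
market size is an unknown function of the menu and goods have exogenous unobserved
qualities with unknown distributions. The qualities include brand effects.

Finally, we return to the aggregated model. If $J\ge r+1$, it fits the data only
when the composition has no effect that varies across markets
(Proposition~\ref{prop:agg}). This is a converse to the menu-independence
condition of LSS. If $J\le r$, it can fit exactly with the wrong tastes.

These results use structure that LSS do not impose: logit shocks, continuous
characteristics, and one characteristic with a nonrandom coefficient. As in LSS,
the set of hidden goods is finite. We do not cover unobserved qualities that are
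correlated with prices, and we study identification rather than estimation.

\subsection{Related Literature}

The closest paper is LSS, from which we take the model of composition.
\citet{kss} characterize random utility when the hidden goods on each menu are
known but their shares are not. \citet{wang} lets the population depend on the
menu and obtains sharp bounds, with point identification under a restriction on
how menus are assigned. All three papers consider finitely many menus and general
rankings.

A second line of research studies unobserved choice sets. Point identification has
been obtained from restrictions on which characteristics affect consideration
\citep{aa}, from separate shifters of preferences and of constraints \citep{as},
and from repeated choices \citep{ak}. \citet{bcmt} allow general dependence and
obtain partial identification. To our knowledge, no earlier result point
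identifies a nonparametric taste distribution from market shares when the
distribution of the unobserved choice set may depend on all observed
characteristics.

With a fixed outside option, \citet{fkrb} prove that the random coefficients logit
model is nonparametrically identified. \citet{bh} and \citet{dhk} use instruments
to allow for endogenous unobserved qualities. \citet{zhang} identifies a
parametric model of market size, and \citet{bhz} derive identified sets when the
outside share is unknown. Closest in spirit are papers that restrict the dimension
of demand shocks. \citet{msw} use a factor structure. \citet{ls} need no
instruments if fewer than half of the products carry a shock, a threshold that
resembles ours. Both allow endogenous qualities, which we do not, but both use a
parametric taste distribution.

The number $2r+1$ is familiar from embedding theorems. \citet{sontag} shows that
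$2r+1$ generic experiments identify an analytic model with $r$ parameters, and
\citet{ggu} study points of a variety under generic linear measurements from a
restricted family. We borrow their idea that each measurement removes one
dimension. Their results do not apply directly, since shares are not separately
chosen measurements: changing one good changes all of them. To separate the shares
we make goods unattractive, a device familiar from identification at infinity.
Here it is only a step in the proof, and the data need not contain such goods.

\section{Setup}

Unless another measure is named, ``null'' and ``almost every'' refer to Lebesgue
measure. A set is \emph{semialgebraic} if it is a finite union of sets defined by
finitely many polynomial equations and inequalities.

There are $J\ge1$ inside goods and an outside option $a_0$. Good $j$ has
characteristics $(\delta_j,x_j)\in\R\times\C$, where $\C\subseteq\R^d$ is a
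nonempty open convex cone, such as $\R^d$ or the half-space on which price is
positive. A \emph{menu} is a list $A=(\delta_j,x_j)_{j=1}^J$. The outside option
aggregates a finite set $X(a_0)$ of \emph{hidden goods}. One of them, $z_0$, is
always available and represents buying nothing. A \emph{composition} is a set $S$
with $z_0\in S\subseteq X(a_0)$.

A consumer's type $(\beta,(u_z)_{z\in X(a_0)})$ has distribution $\mu$. Her
utility from hidden good $z$ is $u_z\in\R$, and her utility from inside good $j$
is
\[
\alpha\delta_j+x_j\cdot\beta+\varepsilon_j .
\]
The shocks $\varepsilon_j$ are i.i.d.\ standard Gumbel and independent of the
type. The coefficient $\alpha>0$ is unknown but nonrandom, as in the index
restriction of \citet{bh}. Price may be a coordinate of $x_j$. Let $F$ be the
distribution of $\beta$. We maintain two assumptions.

\begin{assumption}[Heterogeneity]\label{as:F}
$F$ has no atoms, and $\int e^{x\cdot\beta}\,dF<\infty$ for all $x\in\C$.
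\end{assumption}

\begin{assumption}[Default]\label{as:Y}
For some $c>0$, $\E[\exp(c\,e^{-u_{z_0}})\mid\beta]$ is bounded in $\beta$.
\end{assumption}

Assumption~\ref{as:F} allows normal coefficients and a lognormal price
coefficient. Assumption~\ref{as:Y} holds under the usual normalization that
$u_{z_0}$ is a Gumbel shock independent of $\beta$. The other hidden utilities are
unrestricted.

\begin{definition}
A \emph{composition distribution} assigns to each menu $A$ a distribution
$\lambda_A$ over compositions. It has \emph{dimension at most $r$} if some
semialgebraic set $\Lambda$ of distributions, of dimension at most $r$, contains
every $\lambda_A$.
\end{definition}

\begin{example}[\textbf{Breakfast}]\label{ex:dim}
Suppose that there are $n$ hidden breakfast goods besides $z_0$. In each case
below, the dependence on the menu is arbitrary.
\begin{itemize}
\item[(a)] All consumers in a market face the same composition. Then $\Lambda$ is
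finite and $r=0$.
\item[(b)] Each market contains at most $K$ compositions, or is a mixture of $K$
fixed types of stores. Then $r=K-1$, however large $n$ is.
\item[(c)] Hidden good $z$ is available with probability $p_z(A)$, independently
across goods. Then $r=n$.
\item[(d)] Nothing is assumed. Then $r=2^n-1$.
\end{itemize}
\end{example}

\subsection{Datasets and market laws}

A \emph{structure} is a list $(\alpha,X(a_0),\mu,\lambda)$, and its dimension is
that of $\lambda$. In a market with menu $A$, each consumer draws
$S\sim\lambda_A$ independently of her type and shocks. It is convenient to record
her outside utility as $Y=\exp(-\max_{z\in S}u_z)$. Let $P_S$ be the law of
$(\beta,Y)$ given $S$. The \emph{market law} is
\[
P_A=\sum_S\lambda_A(S)\,P_S .
\]
We call a law of $(\beta,Y)$ on $\R^d\times(0,\infty)$ \emph{admissible} if its
first marginal satisfies Assumption~\ref{as:F} and $\E[e^{cY}\mid\beta]$ is
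bounded for some $c>0$. Every $P_S$ is admissible.

Write $v_j=e^{\alpha\delta_j+x_j\cdot\beta}$ and $s=v_1+\dots+v_J$. Given
$(\beta,Y)$, the best inside good beats the outside option with probability
$1-e^{-sY}$. Independently of that event, it is good $j$ with probability $v_j/s$.
Thus the share of good $j$ is $\rho(A,j)=\sigma_j(A;P_A)$, where
\begin{equation}\label{eq:share}
\sigma_j(A;P)=\int v_j\,g(v_1+\dots+v_J,y)\,P(d\beta,dy),
\qquad g(s,y)=\frac{1-e^{-sy}}{s}.
\end{equation}
The \emph{dataset} consists of $\rho(A,\cdot)$ for $A$ in a set $\D$ of menus.

Menu $A$ enters $\sigma_j(A;P_A)$ twice, and the analyst needs to separate the two
roles. If the menu in this market were changed to $A'$, holding the hidden goods
fixed, the share would be $\sigma_j(A';P_A)$. The observed share at $A'$ is
instead $\sigma_j(A';P_{A'})$. Knowledge of $\alpha$ and $P_A$ answers every
counterfactual question about the inside goods in market $A$.

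\section{Identification}

Our main result compares two structures. Primes denote the objects of the second,
which may have a different set of hidden goods.

\begin{theorem}\label{thm:main}
Consider two structures of dimensions at most $r$ and $r'$, and suppose that
$J>r+r'$. There is a null set of menus outside of which
\[
\rho(A,\cdot)=\rho'(A,\cdot)\quad\Longrightarrow\quad
\alpha=\alpha'\ \text{ and }\ P_A=P'_A .
\]
The null set does not depend on how $\lambda_A\in\Lambda$ and
$\lambda'_A\in\Lambda'$ are selected.
\end{theorem}

\begin{corollary}\label{cor:id}
Suppose that $J\ge2r+1$ and that $\D$ is not null. If two structures of dimension
at most $r$ generate the same dataset on $\D$, then $\alpha=\alpha'$, $F=F'$, and
$P_A=P'_A$ for almost every $A\in\D$.
\end{corollary}

The proof of the theorem is in the appendix. The corollary follows because $F$ is
a marginal of $P_A$. In the four cases of Example~\ref{ex:dim}, it requires $1$,
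$2K-1$, $2n+1$, and $2^{n+1}-1$ goods, respectively.

To understand the threshold, fix a menu. As the composition varies, each structure
traces out a surface of share vectors in $\R^J$. Two surfaces of dimension $r$ in
general position are disjoint when $J>2r$. But general position cannot be assumed.
The competing structure comes from an infinite-dimensional class, and it might be
designed so that the surfaces meet at every menu. The next example shows that this
does happen without taste heterogeneity.

\begin{example}[\textbf{Plain logit}]\label{ex:logit}
Let $\beta$ be constant. If the outside utility is $\log w$ plus a Gumbel shock,
then $\sigma_j=v_j/(s+w)$. In one structure, $w=2$ in every market. In the other,
$w=1$ with probability $(s+1)/(2s+4)$, and $w=3$ otherwise. The shares agree at
every menu and for every $J$, although the market laws differ.
\end{example}

The key step shows that Assumption~\ref{as:F} rules out every such design. Formula
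\eqref{eq:share} is linear in $P$, so it extends to complex linear combinations of
laws. We write $\PP(V)$ for the projective space of a vector space $V$.

\begin{lemma}\label{lem:key}
Fix $\alpha>0$. Let $V$ be the complex span of finitely many admissible laws, and
let $\Z\subseteq\PP(V)$ be a projective variety of dimension less than $J$. For
almost every menu $A$, no point $[m]\in\Z$ satisfies
$\sigma_1(A;m)=\dots=\sigma_J(A;m)=0$.
\end{lemma}

When $\alpha=\alpha'$, we apply the lemma to the differences $P-P'$ of market
laws. Its proof has three parts. First, whether the $J$ equations have a solution
on $\Z$ is an analytic condition in $\delta$. So for each $x=(x_1,\dots,x_J)$ it
is enough to find one $\delta$ at which they have none. Second, we make goods
$2,\dots,J$ unattractive. They then stop competing with one another, and each
measures a Laplace transform at a point of our choice. Third, we show that these
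transforms lose no information. Good $1$ remains attractive and has a different
utility for each taste $\beta$. Because $F$ has no atoms, this variation across
consumers is enough to distinguish all the laws in $V$. Each good then removes one
dimension from $\Z$.

\begin{remark}\label{rem:general}
The proof uses only that the market laws lie in a semialgebraic family of mixtures
of finitely many admissible laws. Hence Theorem~\ref{thm:main} also holds when
composition is correlated with tastes, or when the mix of consumer groups depends
on the menu, provided that this variation is counted in $r$.
\end{remark}

\begin{remark}
The theorem covers several non-atomic aggregates. The shares of the $J$ atomic
goods depend only on the union of the available hidden goods. We may therefore
merge all aggregates into $a_0$, and let $r$ bound the dimension of their joint
composition distribution.
\end{remark}

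\subsection{Sharpness of the threshold}

No good can be spared in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Suppose that $J\le r+r'$. Fix $\alpha>0$ and distinct distributions $F$ and
$\tilde F$ that satisfy Assumption~\ref{as:F}. For almost every menu $A_0$, there
are a neighborhood $\D$ of $A_0$, a number $\tau\in(0,1)$, and two structures of
dimensions at most $r$ and $r'$ that generate the same dataset on $\D$ and have
taste distributions $F$ and $(1-\tau)F+\tau\tilde F$.
\end{theorem}

Thus, among structures of dimension at most $r$, tastes are identified from every
nonempty open set of menus if and only if $J\ge2r+1$. The failure below the
threshold is not due to unusual tastes, since it occurs at every $F$.

\subsection{Unknown market sizes and unobserved qualities}

The outside share is usually computed from a guess about market size. Suppose
instead that the analyst observes only the sales $M_A\,\rho(A,j)$, where $M_A>0$
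is an arbitrary unknown function of the menu.

We also allow \emph{unobserved qualities}, by adding a term $\xi_j$ to the utility
of good $j$. The variables $\xi_1,\dots,\xi_J$ are bounded, mutually independent,
and independent of the menu, the composition, and the consumer's type and shocks.
Their distributions are unknown and may differ across goods. A constant $\xi_j$ is
a brand effect. The analyst observes expected sales given the menu. Adding one
constant to all $\xi_j$ and all $u_z$ does not affect choices, and we call this a
\emph{common shift}.

\begin{theorem}\label{thm:ext}
Suppose that two structures of dimensions at most $r$ and $r'$ generate the same
sales on a set $\D$ that is not null.
\begin{itemize}
\item[(i)] Without unobserved qualities, if $J\ge r+r'+2$, then $\alpha=\alpha'$,
$F=F'$, and $(M_A,P_A)=(M'_A,P'_A)$ for almost every $A\in\D$.
\item[(ii)] With unobserved qualities, if $J\ge r+r'+4$, then after a common shift
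the same conclusions hold, and $\xi_j$ and $\xi'_j$ have the same distribution for
every $j$.
\end{itemize}
\end{theorem}

Part (ii) also relaxes the logit assumption. The same formulas apply if $\xi_j$
varies across consumers, so the shock $\xi_j+\varepsilon_j$ may have an unknown
distribution that differs across goods.

\section{Conditions restoring the aggregated model}

We call a structure \emph{aggregated} if $\lambda_A$ is the same for all menus.
Its shares are those of a random coefficients logit model with a single outside
good, whose utility may be correlated with $\beta$. LSS show that menu
independence justifies an aggregated model. With enough goods, nothing else does,
apart from changes in composition that leave the market law unchanged.

\begin{proposition}\label{prop:agg}
(i) Suppose that $J\ge r+1$, and let a structure of dimension at most $r$ generate
the dataset on a set $\D$ that is not null. An aggregated structure fits the data
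almost everywhere on $\D$ if and only if $P_A$ is the same for almost every
$A\in\D$. Any such aggregated structure has the true $\alpha$, $F$, and market
law.

(ii) Suppose that $J\le r$. There is a structure of dimension at most $r$ whose
shares, on a nonempty open set of menus, are fitted exactly by an aggregated
structure with a different taste distribution.
\end{proposition}

So $r+1$ goods make any misspecification of the aggregated model visible in
population shares, and $2r+1$ goods allow the analyst to correct it.

\subsection{How to specify the outside option?}

The analyst does not have to define the outside option so that its composition is
stable, nor to model how the composition depends on the menu. She can give each
market $r\le(J-1)/2$ composition parameters of its own and fit them market by
market, while $\alpha$, $\mu$, and $\Lambda$ are held common. If the true
dimension is at most $r$, Corollary~\ref{cor:id} guarantees that any specification
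which fits the population shares has the right tastes and the right
counterfactuals.

With more structure, the composition itself can be recovered. Suppose that
$u_z=\omega_z(\beta)+\varepsilon_z$, with Gumbel shocks that are independent of
one another and of $\beta$. Given $\beta$ and $S$, the variable $Y$ is exponential
with rate $W_S(\beta)=\sum_{z\in S}e^{\omega_z(\beta)}$. By uniqueness of Laplace
transforms, $P_A$ then determines the distribution of $W_S(\beta)$ under
$\lambda_A$, for $F$-almost every $\beta$. If these rates are distinct with
positive probability, the weights $\lambda_A(S)$ are identified up to their
labels.

\section{Summary}

Menu-dependent composition confounds every observed characteristic, but it does
not prevent identification in the random coefficients logit model. If the
composition varies in $r$ dimensions, $2r+1$ inside goods identify tastes and
market-level demand, and $2r$ goods do not suffice in general. The conclusion
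extends to unknown market sizes and exogenous unobserved qualities with $2r+4$
goods.

Three questions remain. Our proof uses the finiteness of the set of hidden goods,
so it does not cover hidden prices that vary continuously. It does not cover
endogenous unobserved qualities. And it gives no rate of convergence. Even with a
fixed outside option, the distribution function of $\beta$ is only irregularly
identified \citep{esc}.

\appendix
\section{Proofs}

\subsection{Preliminaries}

Varieties are complex projective and may be reducible. The empty variety has
dimension $-1$. We use three standard facts; see \citet[Chapter 2]{bcr} for the
first and \citet{harris} for the others.
\begin{itemize}
\item[(G1)] Let $T\subseteq\R^N$ be a polynomial image of a semialgebraic set of
dimension at most $e$. The Zariski closure of $\{[w]:w\in T,\ w\neq0\}$ has
dimension at most $e$.
\item[(G2)] If a linear form vanishes identically on no irreducible component of a
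nonempty variety, then its zero set on that variety has smaller dimension.
\item[(G3)] The tuples of linear forms that have a common zero on a given variety
form a Zariski closed set.
\end{itemize}
We also use that a real analytic function on a connected open set either vanishes
identically or has a null zero set. Such functions may take complex values.

Let $V$ be the complex span of finitely many admissible laws, and let $\Fb$ be the
average of their first marginals. Then $\Fb$ satisfies Assumption~\ref{as:F}. By
uniqueness of Laplace transforms,
\begin{equation}\label{eq:lap}
0\ne\phi\in L^\infty(\Fb)\quad\Longrightarrow\quad
\int e^{x\cdot\beta}\phi(\beta)\,d\Fb\neq0\ \text{ for almost every }x\in\C,
\end{equation}
since the integral is analytic on $\C$.

Write $m\in V$ as $m(dy\mid\beta)\Fb(d\beta)$, with a kernel that is linear in
$m$. For some $c>0$, the integral $\int e^{cy}|m|(dy\mid\beta)$ is bounded in
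$\beta$. Let $\mass{m}$ be the total mass of $m$, and define
\[
g_m(\beta,s)=\int g(s,y)\,m(dy\mid\beta).
\]
Since $g(s,y)=\int_0^ye^{-st}\,dt$, the function $g_m(\beta,\cdot)$ is holomorphic
on $\operatorname{Re}s>-c$. This function and each of its derivatives are bounded
on $\operatorname{Re}s\ge0$, uniformly in $\beta$. Let $\gamma_{m,k}(\beta)$ be
its $k$th Taylor coefficient at $s=0$. We have
\[
\sigma_j(A;m)=\int v_j\,g_m(\beta,v_1+\dots+v_J)\,d\Fb .
\]
This is continuous in $A$. It is real analytic in $\delta$, because
$\operatorname{Re}\sum_kv_k>0$ whenever all
$|\operatorname{Im}\delta_k|<\pi/(2\alpha)$. By dominated convergence, as
$\delta_2,\dots,\delta_J\to-\infty$,
\begin{equation}\label{eq:limit}
e^{-\alpha\delta_j}\sigma_j(A;m)\ \longrightarrow\
\ell_j(m):=\int e^{x_j\cdot\beta}g_m(\beta,v_1)\,d\Fb,\qquad j=1,\dots,J.
\end{equation}
As $V$ has finite dimension, this is convergence of linear forms on $V$.

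\begin{lemma}\label{lem:nonzero}
Let $m\neq0$. (i) For infinitely many $k$, $\gamma_{m,k}\ne0$ in $L^\infty(\Fb)$.
(ii) For almost every $(\delta_1,x_1)$, $\ell_1(m)\ne0$.
\end{lemma}

\begin{proof}
(i) Otherwise $g_m(\beta,\cdot)$ is a polynomial for $\Fb$-almost every $\beta$.
It tends to zero as $s\to\infty$, so it vanishes. Hence
$\int(1-e^{-sy})\,m(dy\mid\beta)=0$ for all $s>0$. Letting $s\to\infty$ shows that
$m(\cdot\mid\beta)$ has total mass zero. Its Laplace transform therefore vanishes,
and $m=0$.

(ii) Let $K$ be the first index with $\gamma_{m,K}\ne0$. By Taylor's theorem,
$|g_m(\beta,s)|\le Cs^K$ for all $s\ge0$ and $\Fb$-almost every $\beta$. As
$\delta_1\to-\infty$, dominated convergence gives
\[
e^{-K\alpha\delta_1}\ell_1(m)\to
\int e^{(K+1)x_1\cdot\beta}\gamma_{m,K}(\beta)\,d\Fb .
\]
By \eqref{eq:lap}, the limit is nonzero for almost every $x_1$. For such $x_1$,
$\ell_1(m)$ is a nonzero analytic function of $\delta_1$. Fubini's theorem
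completes the proof.
\end{proof}

Let $B$ be a nonempty set of goods, which we call the \emph{base}. It is $\{1\}$
except in the last step of Section~\ref{sec:ext}. A function $f(\beta,s)$ is
\emph{regular} if it is measurable in $\beta$, real analytic in
$s\in(-\eta,\infty)^B$ for some fixed $\eta>0$, and bounded for $s\ge0$. We
identify regular functions that agree for $\Fb$-almost every $\beta$. Write
$v_B=(v_h)_{h\in B}$, which depends on $\beta$.

\begin{lemma}\label{lem:base}
Let $E$ be a finite-dimensional space of regular functions. For almost every
$(\delta_h,x_h)_{h\in B}$, the map $f\mapsto f(\beta,v_B)$ from $E$ to
$L^\infty(\Fb)$ is injective.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_N$ be a basis of $E$. For
$\boldsymbol\beta=(\beta_1,\dots,\beta_N)$ and $s_1,\dots,s_N\in(-\eta,\infty)^B$,
put
\[
\Delta_{\boldsymbol\beta}(s_1,\dots,s_N)=\det\,[f_l(\beta_i,s_i)]_{i,l}.
\]
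By analyticity, the $f_l$ are linearly independent in $L^2$ of the product of
$\Fb$ and Lebesgue measure on $[0,1]^B$. The integral of $|\Delta|^2$ is $N!$
times their Gram determinant (Andr\'eief's identity), so it is positive. Hence
$\Delta_{\boldsymbol\beta}\not\equiv0$ for all $\boldsymbol\beta$ in a set $G$ of
positive $\Fb^N$-measure. Since $\Fb$ has no atoms, we may remove a set of measure
zero from $G$ so that
\begin{equation}\label{eq:indep}
\textstyle\sum_in_i\beta_i\ne0\quad
\text{for every nonzero integer vector }n\text{ and every }\boldsymbol\beta\in G .
\end{equation}

Fix $\boldsymbol\beta\in G$. Let $\sum_{|k|=K}d_k\prod_{i,h}s_{ih}^{k_{ih}}$ be
the nonzero part of lowest degree in the Taylor series of
$\Delta_{\boldsymbol\beta}$ at zero. Substitute
$s_{ih}=e^{\alpha\delta_h+x_h\cdot\beta_i}$. If all $\delta_h=-t$ and
$t\to\infty$, then
\[
e^{K\alpha t}\Delta_{\boldsymbol\beta}\ \longrightarrow\
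\sum_{|k|=K}d_k\exp\Big(\sum_{h\in B}x_h\cdot\sum_ik_{ih}\beta_i\Big).
\]
By \eqref{eq:indep}, distinct $k$ give distinct exponential functions of
$(x_h)_{h\in B}$, so the limit is not identically zero. The substituted
determinant is therefore a nonzero analytic function of $(\delta_h,x_h)_{h\in B}$,
and its zero set is null.

By Fubini's theorem, for almost every $(\delta_h,x_h)_{h\in B}$ the substituted
determinant is nonzero for almost every $\boldsymbol\beta\in G$. A linear relation
among the $f_l(\beta,v_B)$ in $L^\infty(\Fb)$ would make it vanish for almost
every $\boldsymbol\beta$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $E$ have finite dimension, and let $\W\subseteq\PP(E)$ be a variety of
dimension at most $e$. For each $j\notin B$, let $m\mapsto f^j_m$ be an injective
linear map from $E$ to the regular functions, and put
\[
L_j(m)=\int e^{x_j\cdot\beta}f^j_m(\beta,v_B)\,d\Fb .
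\]
For almost every $((\delta_h)_{h\in B},x)$, no point of $\W$ is annihilated by
$e+1$ of these forms.

If $B=\{1\}$, we may add to the list a form $L_1$ that is a continuous function of
$(\delta_1,x_1)$, provided that each irreducible component of $\W$ contains a
point at which $L_1\neq0$ for almost every $(\delta_1,x_1)$.
\end{lemma}

\begin{proof}
Fix $e+1$ of the forms. By (G3), the set of parameters at which they have a common
zero on $\W$ is closed. By Fubini's theorem, we may choose the parameters one
after another.

Choose the base first, so that Lemma~\ref{lem:base} holds for the image of every
map $f^j$. If $L_1$ is among the forms, require also that it is nonzero at the
given points. Almost every base qualifies, and $L_1$ then lowers the dimension of
$\W$ by (G2).

Now take the remaining forms in turn. Pick one point $[m]$ on each irreducible
component of the current intersection. Each function $f^j_m(\beta,v_B)$ is nonzero
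in $L^\infty(\Fb)$. By \eqref{eq:lap}, $L_j$ is nonzero at all of these points for
almost every $x_j$, so it lowers the dimension. The earlier forms do not depend on
$x_j$. After $e+1$ forms, the intersection is empty.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Z\subseteq\PP(E)$ be a variety. Consider finitely many linear forms on $E$
that are continuous in $A=(\delta,x)$ and real analytic in $\delta\in\R^J$.
Suppose that for almost every $x$ there is a $\delta$ at which they have no common
zero on $\Z$. Then they have no common zero on $\Z$ for almost every $A$.
\end{lemma}

\begin{proof}
By (G3), the menus with a common zero form a closed set. Its section at $x$ is the
common zero set of finitely many analytic functions of $\delta$. For almost every
$x$, one of these functions is not identically zero, so the section is null. Apply
Fubini's theorem.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

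By Lemma~\ref{lem:nonzero}, we may apply Lemma~\ref{lem:cut} with $B=\{1\}$,
$f^j_m=g_m$, and $L_1=\ell_1$. Thus for almost every $x$ there is a $\delta_1$
such that $\ell_1,\dots,\ell_J$ have no common zero on $\Z$. By (G3), this is an
open condition on the forms. By \eqref{eq:limit}, the forms $\sigma_j(A;\cdot)$
then have no common zero on $\Z$ when $\delta_2,\dots,\delta_J$ are sufficiently
negative. Lemma~\ref{lem:cont} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $T=\{\sum_S\lambda(S)P_S:\lambda\in\Lambda\}$, and define $T'$ in the same
way. Let $V$ and $V'$ be the complex spans of the laws $P_S$ and $P'_S$. We take
$\Fb$ to be common to both structures.

\medskip\noindent\textbf{Step 1:} The theorem holds if $\alpha=\alpha'$.

Let $\Z\subseteq\PP(V+V')$ be the Zariski closure of
$\{[P-P']:P\in T,\ P'\in T',\ P\ne P'\}$. By (G1), its dimension is at most
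$r+r'<J$. If the shares agree at $A$ and $P_A\neq P'_A$, then $[P_A-P'_A]\in\Z$ is
a common zero of the forms $\sigma_j(A;\cdot)$. By Lemma~\ref{lem:key}, $A$ lies
in a null set that depends only on $\alpha$, $T$, and $T'$.

\medskip
In the remaining steps, let $\alpha<\alpha'$; the opposite case is symmetric. We
show that the shares differ at almost every menu. Let $\W$ be the Zariski closure
of $\{[P]:P\in T\}$, and let $\hat\W\subseteq V$ be the cone over it. Then
$\dim\W\le r$. Every irreducible component of $\W$ contains a point $[P]$ with
$P\in T$, and $\mass P=1$. By (G2), the variety
$\W_0=\{[m]\in\W:\mass m=0\}$ has dimension at most $r-1$. Define $\W'$,
$\hat\W'$, and $\W'_0$ in the same way, and put
\[
\mathcal J=\{[m,m']\in\PP(V\oplus V'):m\in\hat\W,\ m'\in\hat\W'\},\qquad
\Z=\{[m,m']\in\mathcal J:\mass m=\mass{m'}\}.
\]
Equal shares at $A$ give a common zero on $\Z$ of the forms
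\begin{equation}\label{eq:diff}
\sigma_j(A;m)-\sigma'_j(A;m'),\qquad j=1,\dots,J,
\end{equation}
where $\sigma'$ uses $\alpha'$. By Lemma~\ref{lem:cont}, it suffices to find, for
almost every $x$, one $\delta$ with no such zero.

Fix $(\delta_1,x)$ such that the conclusion of Lemma~\ref{lem:cut} holds for $\W$
and $\W_0$ with the forms $\ell_j$, and for $\W'$ and $\W'_0$ with the forms
$\ell'_j$. Step 3 excludes one further null set. Put $\delta_j=\delta_1-(j-1)t$.
Suppose by way of contradiction that \eqref{eq:diff} has a common zero
$[m_t,m'_t]\in\Z$ for every integer $t\ge1$.

\medskip\noindent\textbf{Step 2:} We must have $J=r+r'+1$. This step uses only
that $[m_t,m'_t]\in\mathcal J$.

Write $m_t=p_tn_t$ and $m'_t=p'_tn'_t$, where $n_t\in\hat\W$ and
$n'_t\in\hat\W'$ are unit vectors, and $p_t,p'_t\ge0$ are not both zero. Along a
subsequence, $n_t\to n$, $n'_t\to n'$, and
\[
e^{(\alpha'-\alpha)\delta_j}\,p'_t/p_t\ \longrightarrow\ R_j\in[0,\infty]
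\qquad\text{for each }j .
\]
By \eqref{eq:limit}, the $j$th equation reads
\begin{equation}\label{eq:row}
p_te^{\alpha\delta_j}\big(\ell_j(n)+o(1)\big)
=p'_te^{\alpha'\delta_j}\big(\ell'_j(n')+o(1)\big).
\end{equation}
If $R_j=0$, then $\ell_j(n)=0$, which can hold for at most $r$ indices. If
$R_j=\infty$, then $\ell'_j(n')=0$, which can hold for at most $r'$ indices. At
most one $R_j$ lies in $(0,\infty)$, because $\delta_j-\delta_k\to\pm\infty$ for
$j\ne k$. Hence $J\le r+r'+1$. By the hypothesis of the theorem, equality holds.
So exactly $r$ of the $R_j$ are zero, and exactly $r'$ are infinite.

\medskip\noindent\textbf{Step 3:} The case $J=r+r'+1$ is impossible as well.

The vector $n$ is annihilated by $r$ of the forms $\ell_j$, so $[n]\notin\W_0$ and
$\mass n\neq0$. Likewise $\mass{n'}\neq0$. Since
$p_t\mass{n_t}=p'_t\mass{n'_t}$, the ratio $p'_t/p_t$ converges to
$\mass n/\mass{n'}$, which is finite and nonzero. Thus $R_1\in(0,\infty)$, and
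$R_j=0$ for all $j\ge2$. It follows that $r'=0$ and $J=r+1$.

Then $T'$ is finite, and $n'=\mass{n'}P'$ for some $P'\in T'$. Taking limits in
\eqref{eq:row} with $j=1$ shows that $n$ is annihilated by
\[
L_1(m)=\ell_1(m)-\mass m\,e^{(\alpha'-\alpha)\delta_1}\ell'_1(P') .
\]
So $n$ is annihilated by the $r+1$ forms $L_1,\ell_2,\dots,\ell_J$.

For $P\in T$, as $\delta_1\to-\infty$, $L_1(P)$ converges to
$\int ye^{x_1\cdot\beta}\,dP>0$. Being analytic in $\delta_1$, it is nonzero for
almost every $(\delta_1,x_1)$. Every component of $\W$ contains such a point
$[P]$. Lemma~\ref{lem:cut} therefore applies to $L_1,\ell_2,\dots,\ell_J$, for
each of the finitely many $P'$. Outside a null set of $(\delta_1,x)$, it gives a
contradiction. \qed

\subsection{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{prop:agg}}

Let $K=r+r'$. Let $u_{z_0}=\varepsilon_0$ be a Gumbel shock independent of
$\beta\sim F$. For $w=1,\dots,K+1$, let $Q_w$ be the law of $(\beta,Y)$ when the
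outside utility is $\varepsilon_0+\log w$. Under $Q_w$, the variable $Y$ is
exponential with rate $w$, so these laws are admissible and linearly independent.
Let $\bar Q$ be their average, and put $D_i=Q_{i+1}-Q_1$.

For $I=\{1,\dots,r\}$ and a small $\eta>0$, consider the simplex with vertices
\[
\bar Q+\eta D_i\quad(i\in I)\qquad\text{and}\qquad
\bar Q-\eta\textstyle\sum_{i\in I}D_i .
\]
It has dimension $r$ and barycenter $\bar Q$. Each vertex is a mixture of the
$Q_w$. So it is the law $P_S$ of a composition $S=\{z_0,z\}$ with
$u_z=\varepsilon_0+\log w_z$, for a suitable random $w_z$ independent of
$(\beta,\varepsilon_0)$. Let the first structure have these $r+1$ compositions,
and let $\Lambda$ consist of all distributions over them. Construct the second
structure in the same way from $I=\{r+1,\dots,K\}$.

Since $J\le K$, we may apply Lemma~\ref{lem:key} to the projective space of the
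span of $D_1,\dots,D_J$. For almost every $A_0$, the vectors
$\sigma(A_0;D_1),\dots,\sigma(A_0;D_J)$ form a basis of $\R^J$. Consider the
affine map that sends a pair of composition weights to the difference of the two
share vectors at $A_0$. It has rank $J$, and it vanishes at the pair of
barycenters, which is an interior point of $\Lambda\times\Lambda'$.

Now replace $F$ in the second structure by $(1-\tau)F+\tau\tilde F$, and replace
$A_0$ by $A$. The affine map depends continuously on $(\tau,A)$. An affine map of
full rank keeps an interior zero under small perturbations. So for some $\tau>0$
it has a zero $(\lambda_A,\lambda'_A)\in\Lambda\times\Lambda'$ at every $A$ in a
neighborhood of $A_0$. Choose the weights arbitrarily at all other menus. This
proves Theorem~\ref{thm:sharp}.

In Proposition~\ref{prop:agg}~(i), the ``only if'' direction and the last claim
follow from Theorem~\ref{thm:main} with $r'=0$. For the ``if'' direction, hold the
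composition distribution fixed at any $\lambda_A$ that yields the common market
law. Part (ii) is the construction above with $r'=0$, in which the second
structure has a single composition. \qed

\subsection{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We use the notation of Section~\ref{sec:main}. Equal sales at $A$ make
$[M_AP_A,M'_AP'_A]$ a common zero of \eqref{eq:diff} on $\mathcal J$. This variety
has dimension at most $r+r'+1$. By (G1), so does the Zariski closure $\Z_1$ of
\[
\{[\theta P-P']:\theta>0,\ P\in T,\ P'\in T',\ \theta P\ne P'\}.
\]

\medskip\noindent\textbf{Part (i).} If $\alpha\ne\alpha'$, the count in Step 2 of
Section~\ref{sec:main} gives $J\le r+r'+1$, a contradiction. By
Lemma~\ref{lem:cont}, sales then differ at almost every menu. So
$\alpha=\alpha'$. Lemma~\ref{lem:key}, applied to $\Z_1$, gives
$M_AP_A=M'_AP'_A$ for almost every $A\in\D$. Comparing total masses gives
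$M_A=M'_A$, and the rest follows.

\medskip\noindent\textbf{Part (ii).} Expected shares are now
\[
\sigma_j(A;m)=\E\int e^{\xi_j}v_j\,
g_m\Big(\beta,\sum_ke^{\xi_k}v_k\Big)\,d\Fb .
\]
They are still continuous in $A$ and real analytic in $\delta$. Put
$N_j(k)=\E e^{k\xi_j}$. For a base $B$, define the regular function
$f_m(\beta,s)=\E\,g_m(\beta,\sum_{h\in B}e^{\xi_h}s_h)$. As $\delta_i\to-\infty$
for all $i\notin B$,
\begin{equation}\label{eq:limit2}
e^{-\alpha\delta_j}\sigma_j(A;m)\ \longrightarrow\
N_j(1)\int e^{x_j\cdot\beta}f_m(\beta,v_B)\,d\Fb,\qquad j\notin B .
\end{equation}
The Taylor coefficient of $\prod_hs_h^{k_h}$ in $f_m$ is
\begin{equation}\label{eq:coef}
\frac{|k|!}{\prod_hk_h!}\;\gamma_{m,|k|}(\beta)\prod_{h\in B}N_h(k_h).
\end{equation}
By Lemma~\ref{lem:nonzero}~(i), the map $m\mapsto f_m$ is injective. So
Lemma~\ref{lem:cut} applies to the limits in \eqref{eq:limit2}. Below we use only
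the equations for goods outside the base.

\medskip\noindent\textbf{Step 1:} $\alpha=\alpha'$.

Otherwise, take $B=\{1\}$ and repeat the count in Step 2 of
Section~\ref{sec:main}, using \eqref{eq:limit2} for $j=2,\dots,J$. It gives
$J-1\le r+r'+1$, a contradiction. By Lemma~\ref{lem:cont}, sales would differ at
almost every menu.

\medskip\noindent\textbf{Step 2:} The conclusion holds if there is a constant
$\kappa$ such that $\xi'_j$ is distributed as $\xi_j+\kappa$ for every $j$.

After a common shift, which preserves Assumption~\ref{as:Y}, we may take
$\kappa=0$. The two structures then have the same map $\sigma$. With $B=\{1\}$,
there are $J-1>\dim\Z_1$ limit forms. By Lemma~\ref{lem:cut}, they have no common
zero on $\Z_1$ for almost every $(\delta_1,x)$. As in the proof of
Lemma~\ref{lem:key}, it follows that $M_AP_A=M'_AP'_A$ for almost every $A\in\D$.

\medskip\noindent\textbf{Step 3:} Such a constant exists.

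Suppose not. A shift is determined by means, so there are two goods, say $1$ and
$2$, for which no single constant works. Take $B=\{1,2\}$. We claim that for every
$\theta>0$, the map $(m,m')\mapsto f_m-\theta f'_{m'}$ is injective on
$V\oplus V'$.

Suppose that $f_m=\theta f'_{m'}$. If $m=0$, then $m'=0$, so let $m\ne0$. Put
$\varphi_h=N'_h/N_h$. By \eqref{eq:coef},
\[
\gamma_{m,k}=\theta\,\varphi_1(i)\,\varphi_2(k-i)\,\gamma_{m',k},
\qquad 0\le i\le k .
\]
By Lemma~\ref{lem:nonzero}~(i), there are infinitely many $k$ with
$\gamma_{m,k}\neq0$. For each of them,
\begin{equation}\label{eq:ratio}
\frac{\varphi_1(i+1)}{\varphi_1(i)}=\frac{\varphi_2(k-i)}{\varphi_2(k-i-1)},
\qquad 0\le i<k .
\end{equation}
For a bounded variable $\xi$, the ratio $\E e^{(k+1)\xi}/\E e^{k\xi}$ converges to
the essential supremum of $e^\xi$. So for fixed $i$, the right-hand side of
\eqref{eq:ratio} converges to a constant $e^\kappa$ that does not depend on $i$.
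Since $\varphi_1(0)=1$, we get $\varphi_1(i)=e^{\kappa i}$ for all $i$. Then
\eqref{eq:ratio} gives $\varphi_2(i)=e^{\kappa i}$ for all $i$. A bounded variable
is determined by its moments, so $\xi'_h$ is distributed as $\xi_h+\kappa$ for
$h=1,2$. This contradiction proves the claim.

Now apply Lemma~\ref{lem:cut} to $\mathcal J$, with
$f^j_{(m,m')}=N_j(1)f_m-N'_j(1)f'_{m'}$ for $j\ge3$. These maps are injective by
the claim, and there are $J-2>\dim\mathcal J$ of them. So the limit forms have no
common zero on $\mathcal J$ for almost every $(\delta_1,\delta_2,x)$. By
\eqref{eq:limit2}, (G3), and Lemma~\ref{lem:cont}, sales differ at almost every
menu. This is impossible because $\D$ is not null. \qed

\begin{thebibliography}{99}\small

\bibitem[Abaluck and Adams-Prassl(2021)]{aa}
Abaluck, J., and A. Adams-Prassl (2021): ``What Do Consumers Consider Before They
Choose? Identification from Asymmetric Demand Responses,'' \emph{Quarterly Journal
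of Economics}, 136, 1611--1663.

\bibitem[Agarwal and Somaini(2026)]{as}
Agarwal, N., and P. Somaini (2026): ``Demand Analysis under Latent Choice
Constraints,'' \emph{Review of Economic Studies}, 93, 2215--2249.

\bibitem[Aguiar and Kashaev(2025)]{ak}
Aguiar, V., and N. Kashaev (2025): ``Identification and Estimation of Discrete
Choice Models with Unobserved Choice Sets,'' arXiv:1907.04853.

\bibitem[Barseghyan et~al.(2021)]{bcmt}
Barseghyan, L., M. Coughlin, F. Molinari, and J. Teitelbaum (2021):
``Heterogeneous Choice Sets and Preferences,'' \emph{Econometrica}, 89,
2015--2048.

\bibitem[Berry and Haile(2014)]{bh}
Berry, S., and P. Haile (2014): ``Identification in Differentiated Products
Markets Using Market Level Data,'' \emph{Econometrica}, 82, 1749--1797.

\bibitem[Bochnak et~al.(1998)]{bcr}
Bochnak, J., M. Coste, and M.-F. Roy (1998): \emph{Real Algebraic Geometry},
Springer.

\bibitem[Bugni et~al.(2026)]{bhz}
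Bugni, F., J. Horowitz, and L. Zhang (2026): ``Demand Estimation without Knowledge
of Outside Good Shares,'' arXiv:2602.19154.

\bibitem[Dunker et~al.(2022)]{dhk}
Dunker, F., S. Hoderlein, and H. Kaido (2022): ``Nonparametric Identification of
Random Coefficients in Endogenous and Heterogeneous Aggregate Demand Models,''
arXiv:2201.06140.

\bibitem[Escanciano(2016)]{esc}
Escanciano, J. C. (2016): ``Semiparametric Identification and Fisher
Information,'' arXiv:1609.06421.

\bibitem[Fox et~al.(2012)]{fkrb}
Fox, J., K. Kim, S. Ryan, and P. Bajari (2012): ``The Random Coefficients Logit
Model Is Identified,'' \emph{Journal of Econometrics}, 166, 204--212.

\bibitem[Gesmundo et~al.(2025)]{ggu}
Gesmundo, F., A. Grosdos, and A. Uschmajew (2025): ``Identifiability through
Special Linear Measurements,'' arXiv:2505.24328.

\bibitem[Harris(1992)]{harris}
Harris, J. (1992): \emph{Algebraic Geometry: A First Course}, Springer.

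\bibitem[Kono et~al.(2023)]{kss}
Kono, H., K. Saito, and A. Sandroni (2023): ``Random Utility with Unobservable
Alternatives,'' arXiv:2302.03913.

\bibitem[Liao et~al.(2025)]{lss}
Liao, Y., K. Saito, and A. Sandroni (2025): ``Random Utility with Aggregation,''
arXiv:2506.00372.

\bibitem[Lu and Shimizu(2025)]{ls}
Lu, Z., and K. Shimizu (2025): ``Estimating Discrete Choice Demand Models with
Sparse Market--Product Shocks,'' arXiv:2501.02381.

\bibitem[Moon et~al.(2018)]{msw}
Moon, H. R., M. Shum, and M. Weidner (2018): ``Estimation of Random Coefficients
Logit Demand Models with Interactive Fixed Effects,'' \emph{Journal of
Econometrics}, 206, 613--644.

\bibitem[Nevo(2001)]{nevo}
Nevo, A. (2001): ``Measuring Market Power in the Ready-to-Eat Cereal Industry,''
\emph{Econometrica}, 69, 307--342.

\bibitem[Sontag(2002)]{sontag}
Sontag, E. (2002): ``For Differential Equations with $r$ Parameters, $2r+1$
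Experiments Are Enough for Identification,'' \emph{Journal of Nonlinear Science},
12, 553--583.

\bibitem[Wang(2026)]{wang}
Wang, K. (2026): ``Random Utility Model with Endogenously Assigned Menus,''
arXiv:2607.08218.

\bibitem[Zhang(2024)]{zhang}
Zhang, L. (2024): ``Identification and Estimation of Market Size in Discrete
Choice Demand Models,'' working paper.

\end{thebibliography}

\end{document}
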